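\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ddc}{dd^c}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title[Short proofs on super-potentials and periodic points]
{Short proofs of three theorems on super-potentials, densities and periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Nguy\^en and Vu proved a domination principle for super-potentials and the
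agreement of two wedge-products of positive closed currents. From these they
deduced a sharp bound for the number of isolated periodic points of an
endomorphism of a compact K\"ahler manifold $X$ with simple action on cohomology.
We give shorter proofs of the three theorems, none of which uses the other two.
The bound on periodic points is obtained from intersection numbers on $X^4$,
without Green currents, super-potentials or densities, and with an exponentially
small relative error.
\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020}: 32U40, 32H50, 37F80, 14C17.

\section{Introduction}\label{s:intro}

Positive closed currents of higher bi-degree are not described by
plurisubharmonic functions, so the classical construction of wedge-products does
not apply to them. On compact K\"ahler manifolds, Dinh and Sibony developed two
substitutes: super-potentials \cite{DS09,DS10} and densities \cite{DS18}. Dinh,
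Nguy\^en and Vu \cite{DNV} proved two basic theorems about these notions and used
them to count periodic points. The purpose of this note is to simplify the proofs
of their three main theorems. We state these below with their original numbers,
the first and the third in a sharper form.

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $k\geq1$.
Write $\mD_q$ for the space of differences $R=R^+-R^-$ of positive closed
$(q,q)$-currents, and $\|R\|_*$ for the least possible total mass
$\|R^+\|+\|R^-\|$. A sequence converges in $\mD_q$ if it is $*$-bounded and
converges weakly. The exact currents form a subspace $\mD_q^0$, and the smooth
exact ones a subspace $\widetilde\mD_q^0$. Let $\|\cdot\|_{-2}$ be the norm dual
to the $\mC^2$-norm on test forms.

Given a positive closed $(p,p)$-current $T$, choose a smooth real closed
$(p,p)$-form $\alpha$ in its class. The {\it super-potential} of $T$ is the linear
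form on $\widetilde\mD^0_{k-p+1}$ given by
$$\mU_T(\ddc\Phi):=\langle T-\alpha,\Phi\rangle
\qquad\text{for smooth real $(k-p,k-p)$-forms }\Phi.$$
It is called {\it bounded} if it is bounded on $*$-bounded sets, and
{\it continuous} if it has a continuous extension to $\mD^0_{k-p+1}$. It is
{\it H\"older continuous} if this extension is H\"older for $\|\cdot\|_{-2}$ on
$*$-bounded sets. These notions depend neither on $\alpha$ nor on the choice of
$\mC^2$ among the norms $\mC^\gamma$, $\gamma>0$, see \cite{DS10}. All three can be
read from the modulus
$$m_T(t):=\sup\big\{|\mU_T(R)|:\ R\in\widetilde\mD^0_{k-p+1},\
\|R\|_*\leq1,\ \|R\|_{-2}\leq t\big\}\in[0,\infty].$$

\begin{theorem}\label{t:1}
Let $T'\leq T$ be positive closed $(p,p)$-currents on $X$. There is a constant
$c>0$ such that
$$m_{T'}(\epsilon^{4k+3})\leq c\,\big(m_T(\epsilon)+\epsilon\big)
\qquad\text{for }0<\epsilon\leq1.$$
In particular, boundedness, continuity and H\"older continuity pass from $\mU_T$
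to $\mU_{T'}$.
\end{theorem}

Vergamini \cite{Vergamini} adapted the proof in \cite{DNV} to log-H\"older
super-potentials. The above inequality contains that case as well.

Let $S$ be a positive closed $(q,q)$-current with $p+q\leq k$. When $\mU_T$ is
continuous, the first wedge-product is defined by
\begin{equation}\label{e:wedge}
\langle T\wedge S,\phi\rangle:=\langle\alpha\wedge S,\phi\rangle
+\mU_T(S\wedge\ddc\phi).
\end{equation}
The second one involves the diagonal $\Delta\simeq X$ of $X\times X$ and its normal
bundle $\pi:\E\to X$. For a chart $U$ of $X$, describe $(x,y)\in U\times U$ by the
coordinates $(y,w)$ with $w:=x-y$. They identify $\E|_U$ with $U\times\C^k$. Put
$A_\lambda(y,w):=(y,\lambda w)$. A {\it tangent current} of $T\otimes S$ along
$\Delta$ is a current on $\E$ which, for some sequence $\lambda_n\to\infty$, is the
limit of $(A_{\lambda_n})_*(T\otimes S)$ in all such charts. This is equivalent to
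the definition by admissible maps, see \cite[Section 4]{DS18} and
\cite[Prop.~2.5]{KV}. If there is exactly one tangent current and it has the form
$\pi^*(R)$, then $T\curlywedge S$ is said to be {\it well-defined} and equal to $R$.

\begin{theorem}\label{t:2}
Let $T$ and $S$ be positive closed currents on $X$ of bi-degrees $(p,p)$ and
$(q,q)$ with $p+q\leq k$. If $\mU_T$ is continuous, then $T\curlywedge S$ is
well-defined and equals $T\wedge S$.
\end{theorem}

For recent work on the second product, see Ahn \cite{Ahn}.

We turn to dynamics. Let $f:X\to X$ be a surjective holomorphic map. Its
{\it dynamical degree} $d_j$ is the spectral radius of $f^*$ on $H^{j,j}(X,\C)$.
The action of $f$ on cohomology is {\it simple} if one degree $d:=d_p$ exceeds all
the others, and $d$ is a simple eigenvalue of $f^*$ on $H^{p,p}(X,\C)$ and the only
one of modulus $d$. The remaining eigenvalues of $f^*$ on the whole of $H^*(X,\C)$
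then have modulus less than $d$, see Lemma \ref{l:graph}. Fix $\delta<d$ strictly
larger than all these moduli.

\begin{theorem}\label{t:3}
Let $f$ be a surjective holomorphic self-map of $X$ with simple action on
cohomology, and let $d,\delta$ be as above. The number $P_n$ of isolated fixed
points of $f^n$, counted with multiplicity, satisfies
$$P_n\leq d^n+O\big((d\delta)^{n/2}\big).$$
In particular, $P_n\leq d^n+o(d^n)$ as $n\to\infty$.
\end{theorem}

The difficulty is that fixed components of positive dimension may contribute
negatively to the Lefschetz number. Upper bounds for general meromorphic or
rational maps, without the sharp constant, are due to Dinh--Nguy\^en--Truong
\cite{DNT}, Vu \cite{Vu} and Li \cite{Li}. Sharp bounds for classes of meromorphic
maps on surfaces and projective spaces are in \cite{DNT,Li,LZ}, and Luo--Zhou
\cite{LZ} use such bounds to prove equidistribution of periodic points. The only
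earlier proof of $P_n\leq d^n+o(d^n)$ that we know in the setting of Theorem
\ref{t:3} is the one in \cite{DNV}. It constructs Green currents $T^\pm$ with
continuous super-potentials and shows, by Theorem \ref{t:1}, that the normalized
graphs of $f^n$ converge to $T^+\otimes T^-$. It concludes by Theorem \ref{t:2} and
a semi-continuity result for densities from \cite{DNT}.

Our proof needs none of these steps. We cut a periodic orbit at two opposite
times, so that $f^n(x)=x$ becomes a pair of equations $f^a(x)=y$, $f^b(y)=x$ with
$a,b\approx n/2$. Each equation alone defines a transverse intersection. An
elementary monotonicity property bounds the excess of the pair by intersection
numbers attached to the single equations, and these are cohomological. Their
leading terms contain a factor $c^+\smile c^-\smile\{\omega\}$, where $c^+$ and
$c^-$ are the dominant eigenclasses of $f^*$ and $f_*$. This factor vanishes
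because its degree exceeds $2k$. The paper \cite{DNV} also has a variant for
correspondences; Remark \ref{r:corr} says which part of it we recover.

The note is organized as follows. Section \ref{s:blowup} recalls classical facts on
blow-ups. Theorems \ref{t:1} and \ref{t:2} are proved in Sections \ref{s:dom} and
\ref{s:wedge}. There we keep the strategy of \cite{DNV}: cut a Green kernel near
the diagonal in the first case, and test $T$ against dilated forms in the second.
The gain comes from one explicit family of smooth forms $\Omega_\epsilon$ on
$X\times X$. It replaces the three separate regularity criteria, the pull-back of
super-potentials to the blow-up, and the series of auxiliary forms used in
\cite{DNV}.

Theorem \ref{t:3} is proved in Section \ref{s:per}, which can be read directly after
Lemma \ref{l:blowup}. Counting isolated points on the exceptional divisor belongs
to Fulton's intersection theory \cite{Fulton} and is applied to periodic points in
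\cite{Vu,Li}. The monotonicity property is an elementary form of the monotonicity
of non-pluripolar masses \cite{BEGZ}. Halving the time is familiar from the use of
$(f,f^{-1})$ for H\'enon maps \cite{Dinh05b,DS16}. What appears to be new is the
comparison of the two-equation intersection with each of the one-equation ones.

\medskip\noindent
{\bf Main notation.} We set $\ddc=\frac i\pi\partial\overline\partial$. Positivity is
meant in the strong sense, so it is preserved by wedge and tensor products. The
maps $\pi_1,\pi_2$ are the two projections of $X\times X$, and braces denote
cohomology classes. A function or form keeps its name when pulled back to a
blow-up. The constants in $\lesssim$ and $O(\cdot)$ do not depend on the parameters
$\epsilon,t,\lambda,n$ nor on the test current $R$.

\section{K\"ahler forms on blow-ups}\label{s:blowup}

In this section, $M$ is a power of $X$ and $D\subset M$ is a partial diagonal of
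codimension $r\geq1$, that is, a submanifold obtained by equating some of the
factors. Thus $D$ is connected and is a holomorphic retract of $M$. Let
$\Pi:\widehat M\to M$ be the blow-up along $D$ and $E$ its exceptional divisor.

Cover $M$ by finitely many open sets, each carrying a holomorphic map $w_j$ to
$\C^r$ whose components generate the ideal of $D$. Away from $D$ we may take a
non-zero constant. With a subordinate partition of unity $(\chi_j)$, put
$$\rho:=\sum\chi_j\|w_j\|^2\qquad\text{and}\qquad u:=\tfrac12\log\rho.$$
The smooth function $\rho$ is comparable to $\dist(\cdot,D)^2$.

\begin{lemma}\label{l:blowup}
Let $\Omega$ be a large enough multiple of a K\"ahler form on $M$.
\begin{enumerate}
\item On $\widehat M$ we have $\ddc u=[E]+\xi-\Omega$, where $\xi$ is a K\"ahler
form. The integral of $\xi^{r-1}$ on each fiber of $E\to D$ is $1$.
\item There are smooth real closed $(j,j)$-forms $\beta_j$ on $M$ such that
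$$\Pi^*\{D\}=\{E\}\smile\{\eta\}\qquad\text{with}\qquad
\eta:=\xi^{r-1}+\sum_{j=1}^{r-1}\beta_j\wedge\xi^{r-1-j}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s$ is a local equation of $E$, the maps $w_j/s$ are holomorphic and do not
vanish. So $u-\log|s|$ is smooth, and the identity defines a smooth closed form
$\xi$. On the fiber over $z\in D$, it is the Fubini--Study form of the Hermitian
metric $\sum\chi_j(z)\|dw_j\|^2$ on the normal space. Hence $\xi-\Omega$ is positive
definite on $\ker d\Pi$. By compactness, $\xi$ is K\"ahler when $\Omega$ is large.

(2) The class $\Pi^*\{D\}$ has a representative supported in a tubular
neighbourhood of $E$. By the Thom isomorphism, it is the push-forward of a class in
$H^{2r-2}(E,\R)$. By the Leray--Hirsch theorem, the latter is
$\sum_{j=0}^{r-1}\{\beta_j\wedge\xi^{r-1-j}\}$ for some real closed $2j$-forms
$\beta_j$ on $D$. Extend them to $M$ by the retraction. As $\Pi^*\{D\}$ has Hodge
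type $(r,r)$, we may replace $\{\beta_j\}$ by its $(j,j)$-component. Pushing forward
to $M$ gives $\{D\}=\beta_0\{D\}$, and $\{D\}\neq0$ since $M$ is K\"ahler. So
$\beta_0=1$.
\end{proof}

From here to the end of Section \ref{s:wedge}, we take $M=X\times X$ and $D=\Delta$.
For $0<\epsilon\leq1$, define the smooth objects
$$u_\epsilon:=\tfrac12\log(\rho+\epsilon^2)\qquad\text{and}\qquad
\Omega_\epsilon:=\Omega+\ddc u_\epsilon.$$
Outside $\Delta$ they tend to $u$ and $\xi$ as $\epsilon\to0$. For a smooth real
$(l,l)$-form $L$ on $M$ and a $(q,q)$-current $S$ on $X$, put
$L_S:=(\pi_1)_*(L\wedge\pi_2^*S)$. This is a smooth form, and
$\langle T\otimes S,L\rangle=\langle T,L_S\rangle$ by the definition of the tensor
product.

\begin{lemma}\label{l:star}
We have $0\leq\Omega_\epsilon\lesssim\rho^{-1}\Omega$. If $S$ is positive closed and
$\ddc L\geq-\Omega_\epsilon^{l+1}$ for some $\epsilon$, then
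$\|\ddc L_S\|_*\leq c\|S\|$ with $c$ independent of $L$, $S$ and $\epsilon$.
\end{lemma}

\begin{proof}
Outside $\Delta$, we have $u_\epsilon=h(u)$ with $h$ convex and $0\leq h'\leq1$. So
$\Omega_\epsilon\geq(1-h'(u))\Omega+h'(u)\xi\geq0$ there, and
$\Omega_\epsilon\geq0$ everywhere by continuity. The upper bound follows from
$2\ddc u_\epsilon\leq(\rho+\epsilon^2)^{-1}\ddc\rho$. Finally,
$$\ddc L_S=(\ddc L+\Omega_\epsilon^{l+1})_S-(\Omega_\epsilon^{l+1})_S.$$
Both terms are positive closed and cohomologous to $(\Omega^{l+1})_S$, so their
masses are $O(\|S\|)$.
\end{proof}

\section{Super-potentials of dominated currents}\label{s:dom}

This section contains the proof of Theorem \ref{t:1}. The first lemma reduces the
theorem to its inequality.

\begin{lemma}\label{l:modulus}
The super-potential $\mU_T$ is bounded, continuous or H\"older continuous if and
only if, respectively, $m_T(1)<\infty$, $m_T(t)\to0$, or $m_T(t)=O(t^\gamma)$ for
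some $\gamma>0$, as $t\to0$.
\end{lemma}

\begin{proof}
We have $\|\cdot\|_{-2}\lesssim\|\cdot\|_*$, and by Ascoli's theorem
$\|\cdot\|_{-2}$ defines the weak topology on $*$-bounded sets. This gives the
bounded case and the necessity in the other two. For the converse we use the
regularization theorem of \cite{DS04}, see also \cite[Th.~2.4.4]{DS10}: each
$R\in\mD_q^0$ is a limit of forms $R_n\in\widetilde\mD_q^0$ with
$\|R_n\|_*\leq c\|R\|_*$, where $c\geq1$ depends only on $(X,\omega)$. If
$m_T(t)\to0$, then $\mU_T(R_n)$ is a Cauchy sequence whose limit depends only on
$R$. The resulting linear extension satisfies $|\mU_T(R)|\leq c\,m_T(t)$ whenever
$\|R\|_*\leq1$ and $\|R\|_{-2}<t$.
\end{proof}

Next we recall the Green kernel of \cite{BGS,DS10}, with its construction.

\begin{lemma}\label{l:green}
There is a smooth real $(k-1,k-1)$-form $K$ on $M\setminus\Delta$ such that
\begin{enumerate}
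\item $\pm K\lesssim(1+|u|)\,\xi^{k-1}$, and the derivatives of order $j\geq0$ of its
coefficients are $O(\dist(\cdot,\Delta)^{1-2k-j})$;
\item for $R\in\widetilde\mD_q^0$, the fiber integral
$K_R:=(\pi_1)_*(K\wedge\pi_2^*R)$ is smooth and $\ddc K_R=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the K\"unneth formula, $\{\Delta\}$ contains a real $(k,k)$-form $\alpha_\Delta$
which is a sum of products $\pi_1^*\phi\wedge\pi_2^*\psi$ of closed forms. Lemma
\ref{l:blowup} and the $\ddc$-lemma give a smooth real form $K_0$ on $\widehat M$
with $\ddc K_0=(\Omega-\xi)\wedge\eta-\alpha_\Delta$. Set $K:=u\eta+K_0$. The first
estimate in (1) is clear.

Near $E$, the manifold $\widehat M$ is covered by charts with bounded coordinates
$(x,w_1,w_2/w_1,\ldots,w_k/w_1)$, up to a permutation of the components of $w=x-y$.
There the coefficients of $K$ are $g\log|w_1|+g'$ with $g,g'$ smooth. So we can
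differentiate in $x$ under the integral sign, and $K_R$ is smooth. On returning to
the coordinates $(x,y)$, the logarithm, each of the $2k-2$ differentials and each
derivative cost at most a factor $O(\|w\|^{-1})$. This completes (1).

On $\widehat M$ we have $\ddc K=[E]\wedge\eta-\alpha_\Delta$. Pushing forward gives
$\ddc K=[\Delta]-\alpha_\Delta$ on $M$. Hence $\ddc K_R=R-(\alpha_\Delta)_R$, and the
last term is zero by Stokes' formula because $R$ is exact.
\end{proof}

\noindent
{\bf End of the proof of Theorem \ref{t:1}.}
Let $\alpha'$ be the reference form of $T'$ and $Q:=T'-\alpha'$. Adding the same
multiple of $\omega^p$ to $T$ and $\alpha$ does not change $\mU_T$. As $0\leq T'\leq T$,
we may therefore assume $\pm Q\leq T$.

Take $R\in\widetilde\mD^0_{k-p+1}$ with $\|R\|_*\leq1$ and
$\|R\|_{-2}\leq\epsilon^{4k+3}$. There is a positive closed current $S=R^++R^-$ of
mass at most $1$ with $\pm R\leq S$. Expanding the positive currents
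$(T\pm Q)\otimes(S\pm R)$ gives $\pm Q\otimes R\leq T\otimes S$. Fix a smooth function
$0\leq\chi\leq1$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and
put $\chi_\epsilon:=\chi(\rho/\epsilon^4)$. By Lemma \ref{l:green} and Fubini's
theorem,
\begin{equation}\label{e:split}
\mU_{T'}(R)=\langle Q,K_R\rangle
=\big\langle Q\otimes R,(1-\chi_\epsilon)K\big\rangle
+\int_{M\setminus\Delta}\chi_\epsilon K\wedge(Q\otimes R).
\end{equation}

The form $(1-\chi_\epsilon)K$ is supported where
$\dist(\cdot,\Delta)\gtrsim\epsilon^2$, and the derivatives of order $j$ of
$\chi_\epsilon$ are $O(\epsilon^{-2j})$. So its $\mC^2$-norm is
$O(\epsilon^{-4k-2})$, and the first term on the right of \eqref{e:split} is
$O(\epsilon^{-4k-2}\|R\|_{-2})=O(\epsilon)$.

On the support of $\chi_\epsilon$ we have $u\leq-\frac12\log2$ and
$u\leq2\log\epsilon\leq2u_\epsilon$. Hence $1+|u|\lesssim-u\leq2(u_\epsilon-u)$
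there, and the second term is at most, in absolute value, a constant times
$$\int_{M\setminus\Delta}(u_\epsilon-u)\,\xi^{k-1}\wedge(T\otimes S)
\leq\liminf_{t\to0}\,\langle T,L^t_S\rangle,
\qquad L^t:=(u_\epsilon-u_t)\,\Omega_t^{k-1}.$$
We used Fatou's lemma, the smooth forms $L^t$ being positive for $0<t<\epsilon$.

Since $\ddc L^t=(\Omega_\epsilon-\Omega_t)\wedge\Omega_t^{k-1}\geq-\Omega_t^k$, Lemma
\ref{l:star} gives $\|\ddc L_S^t\|_*\lesssim1$. Moreover,
$$0\leq u_\epsilon-u_t\leq\tfrac12\log(1+\epsilon^2/\rho)\leq\epsilon\rho^{-1/2}.$$
By the same lemma, the coefficients of $L^t$ are
$O(\epsilon\dist(x,y)^{1-2k})$. This singularity is integrable in $x$, uniformly in
$y$. So $\|L_S^t\|_{L^1}\lesssim\epsilon$ and therefore
$\|\ddc L_S^t\|_{-2}\lesssim\epsilon$. By the linearity of $\mU_T$,
$$\langle T,L_S^t\rangle=\langle\alpha,L_S^t\rangle+\mU_T(\ddc L_S^t)
\lesssim\epsilon+m_T(\epsilon).$$
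Thus $|\mU_{T'}(R)|\lesssim\epsilon+m_T(\epsilon)$, which is the required
inequality. \hfill$\square$

\section{Comparison of the two wedge-products}\label{s:wedge}

We now prove Theorem \ref{t:2}, in a chart $(y,w)$ as in the introduction. Put
$l:=2k-p-q$. Fix a smooth real $(l,l)$-form $\Phi$ with compact support in
$U\times\C^k$ and let $\phi:=\pi_*\Phi$. For $|\lambda|$ large, $A_\lambda^*\Phi$ is a
smooth form on $M$ supported in $U\times U$. Set $\Psi_\lambda:=(A_\lambda^*\Phi)_S$.

\begin{lemma}\label{l:Psi}
As $\lambda\to\infty$, the forms $\Psi_\lambda$ converge weakly to $S\wedge\phi$ and
$\|\ddc\Psi_\lambda\|_*$ stays bounded.
\end{lemma}

\begin{proof}
In our coordinates $\pi_2=\pi$, so $A_\lambda$ preserves $\pi_2^*S$. The maps
$g_\lambda:=\pi_1\circ A_\lambda^{-1}$ send $(y,w)$ to $y+w/\lambda$ and converge
smoothly to $\pi$ near $\supp\Phi$. So for each smooth $(p,p)$-form $\psi$,
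$$\langle\Psi_\lambda,\psi\rangle=\langle\pi^*S,g_\lambda^*\psi\wedge\Phi\rangle
\longrightarrow\langle\pi^*S,\pi^*\psi\wedge\Phi\rangle
=\langle S\wedge\phi,\psi\rangle.$$

Choose the cover and the partition of unity in Section \ref{s:blowup} so that
$\rho=\|w\|^2$ on a neighbourhood of the compact subset $\pi(\supp\Phi)$ of $\Delta$.
For $|\lambda|$ large, this neighbourhood contains $\supp A_\lambda^*\Phi$. On it,
with $\epsilon:=1/|\lambda|$,
$$\Omega_\epsilon=\Omega+\tfrac12\ddc\log(1+\|\lambda w\|^2)\gtrsim A_\lambda^*\Theta,
\qquad\Theta:=\pi^*\omega+\tfrac12\ddc\log(1+\|w\|^2).$$
As $\Theta$ is a K\"ahler form on $U\times\C^k$, we have
$-\ddc\Phi\lesssim\Theta^{l+1}$. Hence
$-\ddc A_\lambda^*\Phi\lesssim\Omega_\epsilon^{l+1}$ on $M$, and Lemma \ref{l:star}
applies.
\end{proof}

\noindent
{\bf End of the proof of Theorem \ref{t:2}.}
By the lemma, $\ddc\Psi_\lambda\to S\wedge\ddc\phi$ in $\mD^0_{k-p+1}$. The
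continuity of $\mU_T$ and \eqref{e:wedge} give
$$\big\langle(A_\lambda)_*(T\otimes S),\Phi\big\rangle
=\langle T,\Psi_\lambda\rangle
=\langle\alpha,\Psi_\lambda\rangle+\mU_T(\ddc\Psi_\lambda)
\longrightarrow\langle T\wedge S,\pi_*\Phi\rangle.$$
So $\pi^*(T\wedge S)$ is the only tangent current of $T\otimes S$ along $\Delta$.
\hfill$\square$

\section{Partial diagonals and periodic points}\label{s:per}

In this section we prove Theorem \ref{t:3}. Of the preceding results, only Lemma
\ref{l:blowup} is used. Let $M:=X^4$, with points $(x,y,y',x')$, and consider the
partial diagonals
$$D_1:=\{y=y'\},\qquad D_2:=\{x=x'\},\qquad D:=D_1\cap D_2.$$
Let $\omega_1$ and $\omega_2$ be the pull-backs of $\omega$ by the coordinates $y$ and
$x$ respectively. Their sum restricts to a K\"ahler form on $D$. Apply Lemma
\ref{l:blowup} to the three diagonals with the same $\Omega$. We write
$\Pi,\widehat M,E,\xi,\eta$ for the objects attached to $D$, and
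$\Pi_i,\widehat M_i,E_i,\xi_i$ for those attached to $D_i$.

If an irreducible analytic set $W$ is not contained in a divisor $F$, the local
equations of $F$ cut out an effective cycle $W\cdot F$ on it. By the
Poincar\'e--Lelong formula, its class is $\{W\}\smile\{F\}$.

Let $V\subset M$ be an irreducible analytic set of dimension $2k$ with
$\dim(V\cap D_i)\leq k$ for $i=1,2$. No condition is put on $V\cap D$. Denote by
$I(V)$ the number of isolated points of $V\cap D$, counted with multiplicity. The
multiplicity is the local degree on $V$ of a submersion $w$ to $\C^{2k}$ which
locally defines $D$.

Let $\widehat V\subset\widehat M$ and $\widehat V_i\subset\widehat M_i$ be the strict
transforms of $V$. Put $N:=2k-1$ and
\begin{equation}\label{e:sigma}
\sigma_i(D):=\int_{\widehat V}\omega_i\wedge(\Omega^N-\xi^N)
=\int_{\widehat V\cdot E}\omega_i\wedge\sum_{j=0}^{N-1}\Omega^j\wedge\xi^{N-1-j}.
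\end{equation}
The equality holds because $\{\Omega-\xi\}=\{E\}$. Define $\sigma_i(D_i)$ in the same
way, using $\widehat V_i,E_i,\xi_i$.

\begin{lemma}\label{l:excess}
There is a constant $A>0$, independent of $V$, such that
$$I(V)\leq\int_D\{V\}+A\big(\sigma_1(D)+\sigma_2(D)\big).$$
\end{lemma}

\begin{proof}
Consider the effective $N$-cycle $Z:=\widehat V\cdot E$. Let $z$ be an isolated point
of $V\cap D$, of multiplicity $\mu$. Near $z$, the map $w$ is a branched covering of
degree $\mu$ from $V$ to a ball $B\subset\C^{2k}$. It lifts to a branched covering of
the same degree from $\widehat V$ to the blow-up of $B$ at $0$. The lift maps
$\Pi^{-1}(z)$ isomorphically onto the exceptional divisor, and $Z$ is locally the
pull-back of this divisor. So $Z$ contains $\Pi^{-1}(z)$ with multiplicity $\mu$. By
Lemma \ref{l:blowup}(1),
$$I(V)\leq\int_Z\xi^N.$$

The restrictions of $\beta_j$ and $\omega_1+\omega_2$ to $E$ come from $D$, where
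the second form is K\"ahler. Hence, for $j\geq1$,
$$\pm\beta_j\lesssim(\omega_1+\omega_2)^j\lesssim(\omega_1+\omega_2)\wedge\xi^{j-1}
\qquad\text{on }E.$$
It follows that $\xi^N\leq\eta+A(\omega_1+\omega_2)\wedge\xi^{N-1}$ on $E$ for some
$A>0$. Integrate this over $Z$. Lemma \ref{l:blowup}(2) gives
$\int_Z\eta=\int_{\widehat V}\Pi^*\{D\}=\int_D\{V\}$, and \eqref{e:sigma} gives
$\int_Z\omega_i\wedge\xi^{N-1}\leq\sigma_i(D)$.
\end{proof}

The next lemma lets us drop one of the two equations of $D$. It is essential that
we keep a different equation for each of the two error terms.

\begin{lemma}\label{l:mono}
We have $\sigma_i(D)\leq\sigma_i(D_i)$ for $i=1,2$.
\end{lemma}

\begin{proof}
Embed $V\setminus D_i$ diagonally in $\widehat M\times\widehat M_i$ and let $W$ be its
closure. This is an irreducible analytic set which projects with degree one onto
$\widehat V$ and $\widehat V_i$. Pull back all forms and divisors to
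$\widehat M\times\widehat M_i$. The two pull-backs of a function or form on $M$ agree
on $W$.

Locally, $E_i$ is defined by the pull-back of one of the equations of $D_i$. That
function vanishes on $D\subset D_i$, so its pull-back to $\widehat M$ is divisible by
the local equation of $E$. Hence the cycle $G:=W\cdot E_i-W\cdot E$ is effective. As
$\{\xi-\xi_i\}=\{E_i\}-\{E\}$ on $W$, we obtain
\[
\sigma_i(D_i)-\sigma_i(D)=\int_W\omega_i\wedge(\xi^N-\xi_i^N)
=\int_G\omega_i\wedge\sum_{j=0}^{N-1}\xi^j\wedge\xi_i^{N-1-j}\geq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:linear}
There are classes $\gamma_i\in H^{2k-2}(D_i,\R)$, independent of $V$, such that
$$\sigma_i(D_i)=\int_{D_i}\{V\}\smile\{\omega_i\}\smile\gamma_i.$$
\end{lemma}

\begin{proof}
We have $\{\widehat V_i\}=\Pi_i^*\{V\}$. If $V$ is smooth and transverse to $D_i$, as
it will be for Theorem \ref{t:3}, this holds because $\Pi_i$ is transverse to $V$ and
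$\Pi_i^{-1}(V)=\widehat V_i$. In general, $\Pi_i^*\{V\}$ is dual to a homology class
of real dimension $4k$ carried by $\Pi_i^{-1}(V)$. Since
$\dim\Pi_i^{-1}(V\cap D_i)\leq2k-1$, it is a multiple of $\{\widehat V_i\}$, and pushing
forward to $M$ shows that the factor is $1$.

Now use the second expression in \eqref{e:sigma} for $\sigma_i(D_i)$. By the
projection formula, we can take for $\gamma_i$ the class of the integral of
$\sum_j\Omega^j\wedge\xi_i^{N-1-j}$ along the fibers of $E_i\to D_i$.
\end{proof}

Together, the three lemmas say that
\begin{equation}\label{e:main}
I(V)\leq\ell(\{V\}),\qquad\text{where}\quad
\ell(c):=\int_Dc+A\sum_{i=1}^2\int_{D_i}c\smile\{\omega_i\}\smile\gamma_i
\end{equation}
is a fixed linear form on $H^{4k}(M,\C)$.

It remains to evaluate $\ell$ on products of graphs. Let $f$ be as in Theorem
\ref{t:3} and let $\Gamma_n\subset X\times X$ be the graph of $f^n$. The following
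lemma is known, see \cite[Prop.~5.8]{Dinh05a}; we include the argument.

\begin{lemma}\label{l:graph}
The eigenvalue $d$ of $f^*$ on $H^*(X,\C)$ is simple, and all the others have smaller
modulus. There are classes $c^+\in H^{p,p}(X,\C)$ and $c^-\in H^{k-p,k-p}(X,\C)$ with
$\int_Xc^+\smile c^-=1$ such that
$$\{\Gamma_n\}=d^n\,c^+\otimes c^-+O(\delta^n).$$
\end{lemma}

\begin{proof}
Let $\phi,\psi$ be smooth forms of bi-degrees $(j,l)$ and $(k-j,k-l)$. They are finite
sums of products $\phi_1\wedge\overline\phi_2$ and $\psi_1\wedge\overline\psi_2$, where
$\phi_i,\psi_i$ have type $(\cdot,0)$. The Cauchy--Schwarz inequality for the
$(k,0)$-forms $\pi_2^*\phi_i\wedge\pi_1^*\psi_i$ on $\Gamma_n$ gives
$$\Big|\int_X(f^n)^*\phi\wedge\psi\Big|^2\lesssim
\int_X(f^n)^*\omega^j\wedge\omega^{k-j}\ \int_X(f^n)^*\omega^l\wedge\omega^{k-l}.$$
So the spectral radius of $f^*$ on $H^{j,l}(X,\C)$ is at most $\sqrt{d_jd_l}$, which is
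less than $d$ unless $j=l=p$. This proves the first assertion.

Hence $(f^n)^*=d^nP+O(\delta^n)$, where $P$ is a projector onto a line $\C c^+$ in
$H^{p,p}(X,\C)$ and vanishes on the other Hodge groups. By Poincar\'e duality,
$P(c)=(\int_Xc\smile c^-)\,c^+$ for some $c^-$ as in the statement. The K\"unneth
isomorphism between $H^*(X\times X,\C)$ and the endomorphisms of $H^*(X,\C)$ sends
$\{\Gamma_n\}$ to $(f^n)^*$ and $c^+\otimes c^-$ to $P$.
\end{proof}

\noindent
{\bf End of the proof of Theorem \ref{t:3}.}
Let $a:=\lfloor n/2\rfloor$, $b:=n-a$ and
$$V:=\Gamma_a\times\Gamma_b=\big\{y=f^a(x),\ x'=f^b(y')\big\}.$$
This manifold is parametrized by $(x,y')\in X\times X$. On it, $D_1$ and $D_2$ are given
by $y'=f^a(x)$ and $x=f^b(y')$ respectively. So $V$ is transverse to each of them.
Eliminating $y'$ identifies $V\cap D$ with the fixed locus of $f^n$, multiplicities
included. By \eqref{e:main}, we get $P_n=I(V)\leq\ell(\{V\})$.

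By Lemma \ref{l:graph},
$$\{V\}=d^nc+O\big((d\delta)^{n/2}\big)\qquad\text{with}\qquad
c:=c^+\otimes c^-\otimes c^+\otimes c^-.$$
We have $\int_Dc=(\int_Xc^+\smile c^-)^2=1$. The restriction of $c\smile\{\omega_1\}$ to
$D_1$ contains the factor $c^-\smile c^+\smile\{\omega\}$ in the variable $y$. This is a
class of degree $2k+2$ on $X$, so it is zero. The same holds for
$c\smile\{\omega_2\}$ on $D_2$, in the variable $x$. Therefore $\ell(c)=1$ and
$P_n\leq d^n+O((d\delta)^{n/2})$. \hfill$\square$

\begin{remark}\label{r:corr}
Let $f$ be a holomorphic correspondence with simple action on cohomology, so that
$\Gamma_n$ is an effective $k$-cycle on which $\pi_1$ is finite. For
$V=\Gamma_a\times\Gamma_b$, the sets $V\cap D_i$ are finite over $X$. Thus \eqref{e:main}
applies to each component of $V$, and we extend $I$ additively. The cycle $\Gamma_n$ is
the image of the proper intersection $V\cdot D_1$ under the projection to $(x,x')$,
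which is finite on it. This gives $(f^n)^*=(f^*)^n$ on cohomology, so Lemma
\ref{l:graph} holds. By the projection formula, it also shows that $\Gamma_n\cap\Delta$
has at most $I(V)$ isolated points, counted with multiplicity. So their number is at
most $d^n+O((d\delta)^{n/2})$, with no hypothesis on $f^{-1}$.

The variant for correspondences in \cite[Th.~5.1]{DNV} assumes that $f^{-1}$ is
holomorphic too, but it also counts points which are isolated only on some local
branch of $\Gamma_n$. Our argument does not cover these additional points. For maps
there are none, since $\Gamma_n$ is smooth.
\end{remark}

\end{document}
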